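\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Homeo}{\mathsf{Homeo}}
\newcommand{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
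\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\begin{document}

\title[The Atiyah conjecture and actions on the line]{The Atiyah conjecture for groups acting on the line with abelian stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong Atiyah conjecture over the algebraic numbers for every group with a recurrent action on the real line in which stabilisers are abelian and non-trivial elements have isolated fixed points. We show that the von Neumann rank of a matrix over such a group is the dimension of a space of leading coefficients. The result applies to the lifts to the line of many groups acting on the circle. Among them are central extensions of irreducible cocompact lattices in $\PSL(2,\R)\times\PSL(2,\R)$, in which no subgroup of finite index maps onto $\Z$. The proof combines Jensen's inequality for subdiagonal algebras with a division algorithm that runs along the line.
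\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. An $n\times m$ matrix $A$ over $\C[G]$ acts by left multiplication from $\ell^2(G)^m$ to $\ell^2(G)^n$. Its \emph{rank} $\rk(A)$ is the von Neumann dimension of the closure of its image. A torsion-free group satisfies the \emph{strong Atiyah conjecture} over a field $K\subset\C$ if all matrices over $K[G]$ have integer rank. For $K=\Q$, this implies that the $L^2$-Betti numbers of free cocompact $G$-complexes are integers. See L\"uck \cite[Chapter 10]{Luck} for background.

It is natural to expect that a left-invariant order should force integrality. Linnell \cite{Lin92} proved this for $1\times1$ matrices. For matrices of all sizes, Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} proved the conjecture for \emph{locally indicable} groups, those whose non-trivial finitely generated subgroups all map onto $\Z$. The other cases that we know of rely on structure unrelated to the order. They include Linnell's class $\mathcal C$ \cite{Lin93}, virtually compact special groups \cite{Schreve}, torsion-free pro-$p$ groups of finite rank \cite{FL}, groups assembled by graphs of groups \cite{graphs}, and torsion-free subgroups of hyperbolic groups \cite{BMM}. For general left-orderable groups the conjecture is open. A proof would answer, in characteristic zero, Malcev's question whether their group algebras embed in division rings \cite[Problem 2.11]{BGKM}.

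We do not settle the general case. We prove the conjecture for a class of left-orderable groups defined by dynamical conditions, with no use of homomorphisms to $\Z$, finite quotients or hyperbolicity.

\subsection{Integrality of ranks}
We say that a subgroup $G\le\Homeo_+(\R)$ is \emph{recurrent} if for every finite $S\subset G$, the set
\[\{t\in\R\colon g(t)>t\text{ for all }g\in S\}\]
is either empty or unbounded below. This holds if $G$ commutes with a non-trivial translation. It also holds if the line is an orbit of a minimal flow on a compact space, and $G$ acts on that space by continuous displacements along the flow, as in the almost-periodic actions of Deroin \cite{Deroin}.

\begin{introthm}\label{t-main}
Let $G\le\Homeo_+(\R)$ be recurrent. Assume that the stabiliser of every point is abelian, and that every non-trivial element has a discrete set of fixed points. Then $G$ satisfies the strong Atiyah conjecture over $\Qbar$.
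\end{introthm}

The integer has an algebraic description. Call a point \emph{generic} if its stabiliser is trivial. We write elements of $K[G]^n$ as $w=\sum_g w_g\,g$ with $w_g\in K^n$, and denote the identity of $G$ by $e$.

\begin{introthm}\label{t-formula}
Let $G$ be a countable group as in Theorem \ref{t-main}, let $K\subset\C$ be a number field, and let $A$ be an $n\times m$ matrix over $K[G]$. For every generic $t\in\R$ we have
\[\rk(A)=\dim_K\{w_e\colon w\in A\cdot K[G]^m,\ g(t)\ge t\text{ for all }g\in\supp w\}.\]
\end{introthm}

Theorem \ref{t-main} follows, since its hypotheses pass to subgroups and the rank of $A$ can be computed in any subgroup containing its support.

\subsection{Lifts of groups acting on the circle}
For $\Gamma\le\Homeo_+(\Sbb^1)$, let $\widetilde\Gamma$ be the group of all lifts of its elements to the line. It is a torsion-free central extension of $\Gamma$ by $\Z$, it is recurrent, and its point stabilisers are isomorphic to those of $\Gamma$.

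\begin{introcor}\label{c-circle}
Assume that $\Gamma\le\Homeo_+(\Sbb^1)$ has abelian point stabilisers, and that its non-trivial elements have finitely many fixed points. Then $\widetilde\Gamma$ satisfies the strong Atiyah conjecture over $\Qbar$.
\end{introcor}

The hypotheses hold in the following cases.
\begin{enumerate}[(i)]
\item $\Gamma$ is the projection to one factor of a cocompact lattice in $\PSL(2,\R)^k$. Indeed, the commutator of two M\"obius maps with a common fixed point is unipotent, while all elements of $\Gamma$ are semisimple.
\item $\Gamma$ consists of piecewise linear homeomorphisms, and no non-trivial element is the identity on an interval. Here a stabiliser embeds in $\R^2$ through the logarithms of the two one-sided slopes.
\item $\Gamma$ is hyperbolic-like, that is, every non-trivial element has exactly two fixed points, one attracting and one repelling. See Kim and Triestino \cite[\S3.1]{KT}.
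\end{enumerate}

\begin{rem}
In case (i), take $k=2$ and the lattice irreducible. Its subgroups of finite index have finite abelianisation by Margulis' normal subgroup theorem, and the Euler class of each factor is non-zero in their real cohomology. Hence no subgroup of finite index of $\widetilde\Gamma$ maps onto $\Z$, and \cite{JL} does not apply even virtually. As $\widetilde\Gamma$ contains $\Z^2$, neither does \cite{BMM}. Dubrovin embedded the group algebra of $\widetilde{\PSL}(2,\R)$ in a division ring of operators on formal series (see \cite{GS,Bergman}), but to our knowledge this has not been related to von Neumann ranks.
\end{rem}

\subsection{Method and further questions}
The inequality $\ge$ in Theorem \ref{t-formula} follows from the noncommutative Jensen inequality of Arveson and Labuschagne \cite{Arveson,Lab}. For the opposite one we must produce vectors in $\ell^2(G)^n$ orthogonal to the image of $A$. We obtain them as wandering vectors, in the manner of Helson and Lowdenslager \cite{HL}, once we know that certain determinants are bounded away from zero.

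To bound these determinants we divide by leading terms while moving along the line. This is close in spirit to Dubrovin's construction, but we only use finite sums. The division gets stuck at points with non-trivial stabiliser, and crossing such a point changes the determinant. Since the number of crossings is unbounded, we cannot afford to lose a fixed factor at each of them. We avoid this by working over $\Z$. The stabiliser inherits two orders, one from each side, and comparing the covolumes of lattices for these two orders shows that the loss can be made arbitrarily small (Lemma \ref{l-two}).

\begin{ques}
Does Theorem \ref{t-main} hold with metabelian stabilisers? This would cover the whole group $\widetilde{\PSL}(2,\R)$. The main obstacle in our proof is Lemma \ref{l-cross}, which needs a stabiliser to act freely next to its fixed point.
\end{ques}

\begin{ques}
Does Theorem \ref{t-main} hold over $\C$?
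\end{ques}

\section{Preliminaries on determinants}\label{s-det}

From now on $G$ is a countable group as in Theorem \ref{t-main}. All but countably many points are then generic.

For a matrix $w$ over $\C[G]$, of any size, let $w_e$ be its matrix of coefficients of $e$, and put
\[v_w(y)=\min\{g(y)\colon g\in\supp w\},\]
with $v_0=+\infty$. For $w\neq0$ this is a continuous increasing function, and
\[v_{w\xi}(y)\ge v_w(v_\xi(y)).\]
When $y$ is fixed, we call $g(y)$ the \emph{position} of the term $w_g\,g$. We say that $w$ is \emph{normalised at $t$} if $v_w(t)\ge t$. If $t$ is generic and $w,\xi$ are normalised at $t$, then so is $w\xi$, and $(w\xi)_e=w_e\xi_e$. We write $\Gram(w)$ for the Gram matrix of the columns of $w$ for the $\ell^2$ inner product.

Let $\mathcal N(G)$ be the group von Neumann algebra, and let $\Tr$ be the trace on $M_N(\mathcal N(G))$ with $\Tr(1)=N$. The \emph{Fuglede--Kadison determinant} is
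\[\Delta(X)=\inf_{\eta>0}\exp\Tr\log(|X|+\eta).\]
We use the following standard properties \cite{FK,Arveson}.
\begin{enumerate}[(D1)]
\item $\Delta$ is multiplicative and equals $|\det|$ on constant matrices. For a block triangular matrix, it is the product of its values on the diagonal blocks.
\item If $\Delta(X)>0$, then $X$ is injective.
\item $\Delta(X)^2\le\det\Gram(X)$. (Multiply by a constant matrix to reduce to $\Gram(X)=1$, and use the concavity of the logarithm.)
\item If $X$ is supported in a subgroup $H\cong\Z^d$, then $\log\Delta(X)=\int\log|\det X(\theta)|\,d\theta$, where the integral is over the dual torus of $H$.
\end{enumerate}

\begin{lem}[Jensen's inequality]\label{l-jensen}
Let $\Theta$ be a square matrix over $\C[G]$. Attach a generic point, called its \emph{anchor}, to each row and to each column. Assume that distinct anchors lie in distinct orbits, and that each anchor is attached to as many rows as columns. Assume that $v_{\Theta_{ij}}(b)\ge a$ whenever row $i$ has anchor $a$ and column $j$ has anchor $b$. Let $\Theta_a$ be the submatrix of $\Theta_e$ formed by the rows and columns anchored at $a$. Then
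\[\Delta(\Theta)\ge\prod_a|\det\Theta_a|.\]
\end{lem}

\begin{proof}
Permute the columns so that row $i$ and column $i$ have the same anchor $a_i$. Let $\mathcal A$ be the weak-$*$ closed span of the elementary matrices $gE_{ij}$ with $g(a_j)\ge a_i$. It is an algebra, and $\mathcal A+\mathcal A^*$ is weak-$*$ dense in $M_N(\mathcal N(G))$. Equality $g(a_j)=a_i$ forces $a_i=a_j$ and $g=e$. So $\mathcal A\cap\mathcal A^*$ consists of constant block diagonal matrices, and the trace-preserving conditional expectation $\Phi$ onto it is multiplicative on $\mathcal A$. These properties say that $\mathcal A$ is a finite subdiagonal algebra. Such an algebra is maximal by Exel \cite{Exel}, and Labuschagne \cite{Lab} proved that $\Delta(\Theta)\ge\Delta(\Phi(\Theta))$ for every element $\Theta$ of a finite maximal subdiagonal algebra.
\end{proof}

\section{Three lemmas on abelian groups}\label{s-abelian}

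In this section $H$ is an abelian group with an injective homomorphism $\chi\colon H\to\R$. A matrix over $\R[H]$ is \emph{$\chi$-normalised} if it is supported in $\{\chi\ge0\}$. For a $\Z[H]$-submodule $N\le\Z[H]^m$, put
\[\Lambda_\chi(N)=\{w_e\colon w\in N\text{ is $\chi$-normalised}\}\le\Z^m.\]
The rank of $N$ is its dimension over the fraction field of $\Z[H]$.

\begin{lem}\label{l-rank}
The group $\Lambda_\chi(N)$ has the same rank as $N$.
\end{lem}

\begin{proof}
Let $k$ be the rank of $N$. If $X$ is $\chi$-normalised and the columns of $X_e$ are independent, then a maximal minor of $X$ has non-zero constant term. So $\Lambda_\chi(N)$ has rank at most $k$.

Conversely, let $X$ have $k$ independent columns in $N$. Among all terms of all $k\times k$ minors of $X$, let $h$ have the least value of $\chi$, and say that it occurs in $\det X'$. By Cramer's rule, the non-zero entries of $X\operatorname{adj}(X')$ are minors of $X$ up to sign. Thus $Y=X\operatorname{adj}(X')h^{-1}$ is $\chi$-normalised. It contains the block $\det(X')h^{-1}\cdot 1_k$, so $Y_e$ has rank $k$.
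\end{proof}

For the rest of the section assume that $H\cong\Z^d$. Let $\Z((H))$ be the ring of series $\sum c_hh$ with integer coefficients which have finitely many terms in each set $\{\chi\le c\}$. For $d=1$, the next statement is a classical lemma of Fatou.

\begin{lem}\label{l-fatou}
Let $f\in\Z((H))$ be a quotient of two elements of $\Z[H]$. Then there is $\sigma\in\Z[H]$, supported in $\{\chi>0\}$, such that $(1-\sigma)f\in\Z[H]$.
\end{lem}

\begin{proof}
Write $f=a/s$, with $a$ and $s$ coprime in the factorial ring $\Z[H]$, and with $s$ $\chi$-normalised and $s_e>0$. We show that $s_e=1$. Suppose that a prime $p$ divides $s_e$. It does not divide $s$, since it would then divide $a=sf$.

Let $\tau>0$. For a non-zero series $u=\sum c_hh$, the minimum of $\operatorname{ord}_p(c_h)+\tau\chi(h)$ is attained at finitely many $h$. Summing $c_hp^{-\operatorname{ord}_p(c_h)}h$ over these $h$ and reducing modulo $p$ gives a non-zero element $\ini_\tau(u)\in\F_p[H]$. As $\F_p[H]$ is a domain, $\ini_\tau$ is multiplicative.

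For $u=s$, the minimum is attained only at $e$ when $\tau$ is large, and is not attained at $e$ when $\tau$ is small. So for some $\tau$ the element $\ini_\tau(s)$ has at least two terms. They have different degrees in some element $x$ of a basis of $H$. Let $H'$ be generated by the other basis elements. By Gauss' lemma and B\'ezout's identity, there are $\alpha,\beta\in\Z[H]$ such that $\rho=\alpha a+\beta s$ is a non-zero element of $\Z[H']$. Since $\rho=s(\alpha f+\beta)$, the element $\ini_\tau(s)$ divides $\ini_\tau(\rho)\in\F_p[H']$. Hence all its terms have the same degree in $x$, a contradiction.
\end{proof}

A \emph{$\chi$-frame} of $N$ is a $\chi$-normalised matrix $X$, with columns in the real span of $N$, such that the columns of $X_e$ form a $\Z$-basis of $\Lambda_\chi(N)$. Put
\[V_\chi(N)=\inf_X\sqrt{\det\Gram(X)},\]
where $X$ ranges over $\chi$-frames, and $V_\chi(0)=1$. Note that $V_\chi(N)\ge1$.

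The proof of the next lemma uses a covolume count familiar from the approximation of determinants over amenable groups (compare \cite{LT}). It is important that the two orders are unrelated.

\begin{lem}[Two Orders Lemma]\label{l-two}
Let $\chi,\chi'\colon H\to\R$ be injective homomorphisms, let $C$ be an $n\times m$ matrix of rank $r$ over $\Z[H]$, and let $\varepsilon>0$. There exist a $\chi$-frame $S$ of $\ker C$ and an $m\times r$ matrix $T$ over $\R[H]$ such that $CT$ is a $\chi'$-frame of $\im C$ and
\[\Delta([S,T])\le1+\varepsilon.\]
\end{lem}

\begin{proof}
Write $\vol$ for the product of the non-zero singular values of a linear map, and put $D=\exp\int\log\vol C(\theta)\,d\theta$. Almost everywhere $(\vol C(\theta))^2$ agrees with a non-zero trigonometric polynomial, so $0<D<\infty$.

\begin{claim}
$V_\chi(\ker C)\,V_{\chi'}(\im C)\le D$.
\end{claim}

\begin{proof}[Proof of Claim]
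Let $F\subset H$ be a large cube, and let $C_F$ be the restriction of $C$ to $\Z[F]^m$. Since $\ker C_F$ is a primitive sublattice of $\Z[F]^m$, we have
\begin{equation}\label{e-covol}
\covol(\ker C_F)\,\covol(\im C_F)=\vol C_F.
\end{equation}

Consider a finitely generated subgroup $M$ of a submodule $N$ of rank $k$. Let $M_h$ and $M_{>h}$ consist of its elements supported in $\{\chi\ge\chi(h)\}$ and in $\{\chi>\chi(h)\}$. Then $\covol(M)$ is the product over $h$ of the covolumes of the projections of $M_h$ orthogonal to $M_{>h}$. This projection does not change the coefficient of $h$, and that coefficient embeds $M_h/M_{>h}$ in $\Lambda_\chi(N)$. So every factor is at least $1$. If $M_h/M_{>h}$ has rank $k$, the factor is at least $V_\chi(N)$: a basis of the projection, shifted by $h^{-1}$, becomes a $\chi$-frame after multiplication by a constant matrix whose determinant has modulus at most $1$.

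Now fix a $\chi$-frame $X$ of $\ker C$ with columns in $\ker C$. For all but $o(|F|)$ elements $h\in F$, the columns of $Xh$ lie in $\ker C_F$. Hence
\[\covol(\ker C_F)\ge V_\chi(\ker C)^{|F|-o(|F|)}.\]
The same argument for $\im C$ and $\chi'$ gives
\[\covol(\im C_F)\ge V_{\chi'}(\im C)^{|F|-o(|F|)},\]
and shows that $C_F$ has rank at least $r|F|-o(|F|)$. For $0<\eta<1$ it follows that
\[(\vol C_F)^2\le\det(C_F^*C_F+\eta)\,\eta^{-(m-r)|F|-o(|F|)}.\]
The matrix $C_F^*C_F$ is the compression of $C^*C$ to $F$. The normalised traces of its powers converge, so $|F|^{-1}\log\det(C_F^*C_F+\eta)$ tends to $\int\log\det(C(\theta)^*C(\theta)+\eta)\,d\theta$. With \eqref{e-covol}, we obtain
\[2\log\bigl(V_\chi(\ker C)V_{\chi'}(\im C)\bigr)\le\int\log\det(C(\theta)^*C(\theta)+\eta)\,d\theta-(m-r)\log\eta.\]
As $\eta\to0$, the right-hand side decreases to $2\log D$.
\end{proof}

Choose frames $S$ and $CT$ with $\det\Gram(S)\det\Gram(CT)\le(1+\varepsilon)^2D^2$. By Lemma \ref{l-rank} they have $m-r$ and $r$ columns. For almost every $\theta$, the columns of $S(\theta)$ are a basis of $\ker C(\theta)$, and
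\[|\det[S(\theta),T(\theta)]|\cdot\vol C(\theta)=\vol S(\theta)\cdot\vol(C(\theta)T(\theta)).\]
For a frame $X$, the concavity of $\log\det$ gives $2\int\log\vol X(\theta)\,d\theta\le\log\det\Gram(X)$. We conclude by integrating the logarithm of the last identity and using (D4).
\end{proof}

\section{Leading coefficients along the line}\label{s-leading}

Fix a non-zero matrix $A$ over $\Z[G]$ with $n$ rows. Let $W\le\Z[G]^n$ be the right submodule generated by its columns, and let $W_\R$ be the real span of $W$. For generic $t$ put
\[\Lambda_t=\{w_e\colon w\in W\text{ is normalised at }t\}\le\Z^n.\]
If $y$ is generic and $w\in W$ has $v_w(y)=g(y)=t$, then $wg^{-1}$ is normalised at $t$. So the first coefficient $w_g$ of $w$ belongs to $\Lambda_t$.

A condition $v_w(y)\ge a$ is a system of rational linear equations. Hence an element of $W_\R$ which satisfies it is a real combination of elements of $W$ which do. In particular, the first coefficient of an element of $W_\R$ lies in the real span of the corresponding $\Lambda_t$.

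Let now $q$ be any point, and let $G_q$ be its stabiliser.

\begin{lem}\label{l-holder}
There are $G_q$-invariant open intervals $J_q^-$ and $J_q^+$, adjacent to $q$ on the left and on the right, on which $G_q$ acts freely. There are injective homomorphisms $\chi_q^\pm\colon G_q\to\R$ such that for $t\in J^\pm_q$ we have $h(t)>t$ if and only if $\chi_q^\pm(h)>0$.
\end{lem}

\begin{proof}
We may assume that $G_q$ contains some $h\ne e$. Let $J_q^\pm$ be the components adjacent to $q$ of the set of points moved by $h$. They are invariant because $G_q$ is abelian. An element of $G_q$ which fixes a point of $J_q^\pm$ fixes its whole $\langle h\rangle$-orbit. This orbit accumulates at $q$, so the element is trivial. The second assertion is H\"older's theorem on free actions on the line.
\end{proof}

A matrix $w$ normalised at $q$ splits as $w=w^0+w^\flat$, with $w^0$ supported in $G_q$ and $v_{w^\flat}(q)>q$. The elements $w^0$, for $w\in W$ normalised at $q$, form a $\Z[G_q]$-submodule $L_q\le\Z[G_q]^n$. Let $r(q)$ be its rank, and put $\Lambda_q^\pm=\Lambda_{\chi_q^\pm}(L_q)$. By Lemma \ref{l-rank}, both groups have rank $r(q)$. For generic $t$ we have $L_t=\Lambda_t$.

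Choose $n\times r(q)$ matrices $B_q^\pm$ with columns in $W$, normalised at $q$, such that $(B_q^\pm)^0$ is a $\chi_q^\pm$-frame of $L_q$. Then choose $\delta_q>0$ so small that the intervals
\[I_q^-=(q-\delta_q,q),\qquad I_q^+=(q,q+\delta_q)\]
lie in $J_q^-$ and $J_q^+$, and that
\begin{equation}\label{e-margin}
v_{(B_q^\pm)^\flat}(q-\delta_q)>q+\delta_q.
\end{equation}
In particular,
\begin{equation}\label{e-pivot}
g(t)>t\qquad\text{for all }g\in\supp B_q^\pm\setminus\{e\}\text{ and }t\in I_q^\pm.
\end{equation}

We call $c\in W$ \emph{admissible at $q$} if it is normalised at $q$ and $c^0$ is $\chi_q^-$-normalised. The columns of $B_q^-$ are admissible. Division by $B_q^-$ alone may produce infinitely many terms whose positions accumulate at $q$. The next lemma shows that finitely many admissible elements are enough to get past this point.

\begin{lem}[Crossing Lemma]\label{l-cross}
Let $a\in I_q^-$, let $y$ be generic, and let $w\in W$ satisfy $v_w(y)\ge a$. There is a matrix $C$, with finitely many columns, all admissible at $q$, with the following property. For every $a'\in(a,q)$ we can write
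\[w=B_q^-\zeta+C\xi+w',\qquad v_\zeta(y)\ge a,\quad v_\xi(y)\ge a',\quad v_{w'}(y)>q,\]
where $\zeta$ and $\xi$ have entries in $\Z[G]$.
\end{lem}

\begin{proof}
Write $B=B_q^-$, $H=G_q$ and $\chi=\chi_q^-$.

\begin{claim}
For every admissible $c$, there are $\sigma\in\Z[H]$ supported in $\{\chi>0\}$ and a $\chi$-normalised $\zeta_0\in\Z[H]^{r(q)}$ such that $c^0(1-\sigma)=B^0\zeta_0$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $H_0\le H$ be generated by the supports of $c^0$ and $B^0$. The $\chi$-least coefficient of a non-zero element of $L_q$ lies in $\Lambda_q^-$, so it is an integer combination of the columns of $B_e$. Cancelling least terms one after the other, we get $c^0=B^0f$, where $f$ has entries in $\Z((H_0))$ supported in $\{\chi\ge0\}$. By Cramer's rule these entries are quotients of elements of $\Z[H_0]$. Apply Lemma \ref{l-fatou} to each of them, and multiply the resulting denominators.
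\end{proof}

We argue by induction on the number of cosets $Hu$ that contain some $g\in\supp w$ with $g(y)<q$. Suppose first that there are none. If $v_w(y)>q$, take $w'=w$. If $v_w(y)=u(y)=q$, then $q$ is generic, $c=wu^{-1}$ is admissible, and $w=cu$ is the required expression.

Otherwise, choose $u\in\supp w$ with $u^{-1}(q)$ as large as possible. This determines the coset $Hu$, and in that coset we take the element $u\in\supp w$ of least position $t=u(y)$. Then $a\le t<q$, and $c=wu^{-1}$ is admissible. Take $\sigma$ and $\zeta_0$ from the claim, and put $\zeta_k=\zeta_0(1+\sigma+\dots+\sigma^{k-1})$. Since $c^0(1-\sigma^k)=B^0\zeta_k$, we have
\[w_k:=w-c\sigma^ku-B\zeta_ku=c^\flat u-c^\flat\sigma^ku-B^\flat\zeta_ku.\]
We have $v_{\zeta_ku}(y)\ge t$, so by \eqref{e-margin} all terms of $B^\flat\zeta_ku$ have position greater than $q$. As $H$ acts freely on $J_q^-$, we have $\liminf_k v_{\sigma^k}(t)\ge q$. Since $v_{c^\flat}(q)>q$, there is $k_0$ such that for $k\ge k_0$ all terms of $c^\flat\sigma^ku$ have position greater than $q$ as well.

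Thus for $k\ge k_0$, the element $w_k\in W$ agrees with $c^\flat u$ at all positions up to $q$. Now $c^\flat u$ is $w$ with its terms in $Hu$ deleted. So the induction hypothesis applies to $w_{k_0}$, and gives a matrix $C_1$. Put $C=[c,C_1]$. Given $a'$, choose $k\ge k_0$ with $v_{\sigma^k}(t)\ge a'$, and write
\[w=B\zeta_ku+c\sigma^ku+w_{k_0}+(w_k-w_{k_0}).\]
The last summand has all its positions greater than $q$. Substituting the expression of $w_{k_0}$ finishes the proof.
\end{proof}

In Lemma \ref{l-cross} we can always take $a'$ so close to $q$ that $v_{C^\flat}(a')>q$. Then $v_{C\xi}(y)\ge a'$. If moreover $y=a$, comparing the terms at position $a$ gives
\begin{equation}\label{e-first}
w_e=(B_q^-)_e\,\zeta_e.
\end{equation}

A \emph{chain} is a finite sequence $q_1<\dots<q_K$ such that $I_{q_k}^+\cap I_{q_{k+1}}^-\ne\emptyset$ for all $k<K$. Any two points $p<p'$ are the ends of a chain. Indeed, let $s$ be the supremum of the points of $[p,p']$ that can be reached from $p$ by a chain. Then $s$ can be reached, by looking at $I_s^-$, and $s=p'$, by looking at $I_s^+$.

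\begin{prop}\label{p-constant}
For generic $t\in I_q^-$ we have $\Lambda_t=\Lambda_q^-$, and for generic $t\in I_q^+$ we have $\Lambda_t\supset\Lambda_q^+$. The rank $r(q)$ does not depend on $q$.
\end{prop}

\begin{proof}
The inclusions $\Lambda_t\supset\Lambda_q^\pm$ follow from \eqref{e-pivot}, and the reverse inclusion on the left follows from \eqref{e-first}. Hence along a chain we have
\begin{equation}\label{e-chain}
\Lambda_{q_k}^+\subset\Lambda_{q_{k+1}}^-.
\end{equation}
So the function $r$ is non-decreasing. By \eqref{e-pivot} and recurrence, the matrix $B_q^+$ is normalised at generic points $t$ arbitrarily far to the left, and at such points $r(t)\ge r(q)$. So $r$ is constant.
\end{proof}

We denote this constant by $r$. Away from the crossing points, ordinary division terminates.

\begin{lem}\label{l-divide}
Let $b<b'$ be points of $I_q^+$, let $y$ be generic, and let $w\in W_\R$ satisfy $v_w(y)\ge b$. Then $w=B_q^+\zeta+w'$, where $\zeta$ has entries in $\R[G]$, $v_\zeta(y)\ge b$ and $v_{w'}(y)\ge b'$. If $y=b$, then $w_e=(B_q^+)_e\,\zeta_e$.
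\end{lem}

\begin{proof}
Suppose that the first term $w_g\,g$ has position $t\in[b,b')$. By Proposition \ref{p-constant}, the columns of $(B_q^+)_e$ span the same real vector space as $\Lambda_t$. So $w_g=(B_q^+)_e\,x$ for a real vector $x$, and we subtract $B_q^+xg$. By \eqref{e-pivot}, this only creates terms at positions at least $t+\eta$, where $\eta>0$ is independent of $t\in[b,b']$. The process therefore stops after finitely many steps. The last assertion follows by comparing the terms at position $b$.
\end{proof}

\section{A lower bound for determinants}\label{s-bound}

Fix a point $q_*$ and a generic point $y\in I_{q_*}^+$, and put $B=B_{q_*}^+$. Fix a constant integer $n\times(n-r)$ matrix $E$ such that $[B_e,E]$ is non-singular.

\begin{prop}\label{p-bound}
Let $w$ and $d$ be $n\times(n-r)$ matrices over $\R[G]$. Assume that the columns of $w$ lie in $W_\R$, and that $v_d(y)>y$. Then
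\[\Delta([B,\,E+w+d])\ge1.\]
\end{prop}

No condition is placed on the positions of the terms of $w$. They may lie far to the left of $y$, so Lemma \ref{l-jensen} does not apply directly. We will record the whole division of $w$ in a larger matrix, to which it does apply.

\begin{proof}
Put $X=[B,E+w+d]$ and fix $\varepsilon>0$. By \eqref{e-pivot} and recurrence, there is $q_1<\min(q_*,v_w(y))$ such that $g(q_1)>q_1$ for all $g\in\supp B\setminus\{e\}$. Take a chain $q_1<\dots<q_K=q_*$. We abbreviate $B_{q_k}^\pm$ to $B_k^\pm$, and similarly for $I_k^\pm$, $\Lambda_k^\pm$ and $\chi_k^\pm$.

We will choose generic points
\[a_k<a_k'<q_k<b_k<a_{k+1}\qquad(1\le k\le K),\]
with $a_{K+1}=y$. Every choice is made in a non-empty open set, so we can take these points in pairwise distinct orbits. We begin with $a_1\in I_1^-$, so close to $q_1$ that $B$ is normalised at $a_1$, and with $a_{k+1}\in I_k^+\cap I_{k+1}^-$ for $k<K$.

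\smallskip\noindent\emph{Step 1: the division.}
We construct a sequence of matrices with $n$ rows, called \emph{blocks}, each with an anchor:
\[(B_1^-,a_1),\ (C_1,a_1'),\ (B_1^+,b_1),\ \dots,\ (B_K^-,a_K),\ (C_K,a_K'),\ (B_K^+,b_K),\ (1_n,y).\]
Along the way we keep a finite list of pairs $(u,t)$, where $u$ is a matrix with columns in $W_\R$ and $t$ is one of the chosen points. Each time a block $(U,a)$ is treated, every $u$ on the list is replaced by a remainder $u-U\xi$, for some $\xi$ with $v_\xi(t)\ge a$.

The initial list consists of $(B,a_1)$ and $(w,y)$. At the beginning of stage $k$, all pairs satisfy $v_u(t)\ge a_k$. The stage has three parts.

(a) Write the columns of all the $u$ as real combinations of elements of $W$ satisfying the same inequalities, and apply Lemma \ref{l-cross} to these. We get a matrix $C_k$ with columns admissible at $q_k$, and we arrange that its first $r$ columns are those of $B_k^-$. Choose $a_k'\in(a_k,q_k)$ with $v_{C_k^\flat}(a_k')>q_k$. After treating the blocks $B_k^-$ and $C_k$, all remainders satisfy $v_u(t)>q_k$.

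(b) The matrix $C_k^0$ has rank $r$ and is supported in a finitely generated subgroup of $G_{q_k}$. Apply Lemma \ref{l-two} to it with $\chi=\chi_k^-$ and $\chi'=\chi_k^+$, and call the result $S_k,T_k$. Add the pair $(C_kS_k,a_k')$ to the list. Since $C_kS_k=C_k^\flat S_k$ and $S_k$ is normalised at $a_k'$, this pair also satisfies $v_u(t)>q_k$. Now choose $b_k\in(q_k,a_{k+1})$ smaller than all the values $v_u(t)$, and so close to $q_k$ that $v_{C_k^\flat T_k}(b_k)>b_k$. As $C_k^0T_k$ is $\chi_k^+$-normalised, $C_kT_k$ is normalised at $b_k$. The columns of $(C_kT_k)_e$ are $r$ independent elements of $\Lambda_k^+$. Add the pair $(C_kT_k,b_k)$ to the list.

(c) Treat the block $B_k^+$ using Lemma \ref{l-divide}, so that all remainders satisfy $v_u(t)\ge a_{k+1}$. Then add the pair $(B_k^+,a_{k+1})$, which satisfies this inequality by \eqref{e-pivot}.

After stage $K$, all pairs satisfy $v_u(t)\ge y$. We treat the last block $1_n$ by taking $\xi=u$. In this way, every pair $(u,t)$ that ever entered the list has an \emph{expansion}
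\[u=\sum_U U\xi_U,\qquad v_{\xi_U}(t)\ge\text{the anchor of }U,\]
which only involves the blocks treated after its entry.

\smallskip\noindent\emph{Step 2: the matrix $\Theta$.}
Let $\mathbf U=[\mathbf U',1_n]$ be the matrix formed by all the blocks side by side. Let $\iota_k$ be the constant matrix which selects the first $r$ columns of $C_k$. For each $k$ we have four groups of linear relations between the columns of $\mathbf U$, and we give each group an anchor:
\[
\begin{array}{lll}
(\alpha_k)& B_k^--C_k\iota_k=0,&\text{anchor }a_k';\\
(\beta_k)& C_kS_k-(\text{expansion of }C_kS_k)=0,&\text{anchor }a_k';\\
(\gamma_k)& C_kT_k-(\text{expansion of }C_kT_k)=0,&\text{anchor }b_k;\\
(\delta_k)& B_k^+-(\text{expansion of }B_k^+)=0,&\text{anchor }a_{k+1}.
\end{array}
\]
Let $\Sigma$ be the matrix whose columns are the coefficients of these relations, in this order, so that $\mathbf U\Sigma=0$. Let $Z$ be the matrix with $\mathbf UZ=X$ defined as follows. Its first $r$ columns are the expansion of $B$, and have anchor $a_1$. Its other columns are the expansion of $w$, with $E+d$ added in the rows of the last block, and have anchor $y$. Then $\Theta=[\Sigma,Z]$ is a square matrix. We give each row the anchor of its block.

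Let $\Sigma'$ be obtained from $\Sigma$ by deleting the last $n$ rows. It is block lower triangular, with diagonal blocks $1_r$, $[S_k,T_k]$, $1_r$ for each $k$. Moreover
\[\begin{pmatrix}1&0\\ \mathbf U'&1_n\end{pmatrix}\Theta=\begin{pmatrix}\Sigma'&*\\0&X\end{pmatrix}.\]
By (D1) and Lemma \ref{l-two}, we get
\begin{equation}\label{e-upper}
\Delta(\Theta)=\Delta(X)\prod_{k=1}^K\Delta([S_k,T_k])\le(1+\varepsilon)^K\Delta(X).
\end{equation}

\smallskip\noindent\emph{Step 3: Jensen's inequality.}
The entries of $\Theta$ satisfy the inequalities required in Lemma \ref{l-jensen}. For the entries coming from expansions this holds by construction. For the others it holds because $a_k<a_k'$ and $b_k<a_{k+1}$, because $v_{S_k}(a_k')\ge a_k'$, because $v_{T_k}(b_k)>q_k>a_k'$, and because $v_{E+d}(y)\ge y$.

\begin{claim}
For each anchor $a$, the matrix $\Theta_a$ is square and its determinant is a non-zero integer.
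\end{claim}

\begin{proof}[Proof of Claim]
Let $a=a_k$ with $k\le K$. The rows are those of $B_k^-$. The columns come from the expansion of $u=B$ if $k=1$, and of $u=B_{k-1}^+$ otherwise. By \eqref{e-first} we have $(B_k^-)_e\,\Theta_a=\pm u_e$. The columns of $u_e$ are $r$ independent elements of $\Lambda_{a_k}=\Lambda_k^-$, and those of $(B_k^-)_e$ are a basis of this group. So $\Theta_a$ is a non-singular integer matrix.

Let $a=a_k'$. The rows are those of $C_k$, and $\Theta_a=[-\iota_k,(S_k)_e]$ is a square integer matrix. As $C_k^0$ and $S_k$ are $\chi_k^-$-normalised and $C_k^0S_k=0$, we have $(C_k)_e(S_k)_e=0$. On the other hand $(C_k)_e\,\iota_k=(B_k^-)_e$ is injective. The columns of $(S_k)_e$ are independent, so $\Theta_a$ is non-singular.

Let $a=b_k$. By Lemma \ref{l-divide} we have $(B_k^+)_e\,\Theta_a=-(C_kT_k)_e$. We conclude as in the first case, using the group $\Lambda_k^+$.

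Finally let $a=y$. Then $\Theta_a=[-B_e,\,E+w^\circ_e]$, where $w^\circ$ is the last remainder of $w$. The columns of $w^\circ$ lie in $W_\R$ and are normalised at $y$. So those of $w^\circ_e$ lie in the real span of $\Lambda_y$, which is spanned by the columns of $B_e$. Hence $\det\Theta_a=\pm\det[B_e,E]$.
\end{proof}

Lemma \ref{l-jensen} now gives $\Delta(\Theta)\ge1$. By \eqref{e-upper} we have $\Delta(X)\ge(1+\varepsilon)^{-K}$. The chain was chosen independently of $\varepsilon$, so the proposition follows.
\end{proof}

\section{Computation of the rank}\label{s-rank}

\begin{proof}[Proof of Theorem \ref{t-formula}]
Fix a generic point $t$, and let $\rho$ be the dimension that appears in the statement. We may assume that $A\ne0$.

\smallskip\noindent\emph{The lower bound.}
Choose a matrix with $\rho$ columns in $A\cdot K[G]^m$, normalised at $t$, whose coefficient of $e$ has rank $\rho$. Add constant columns to obtain a square matrix $X$ with $X_e$ invertible. By Lemma \ref{l-jensen}, with all anchors equal to $t$, we have $\Delta(X)>0$. So $X$ is injective, and its first $\rho$ columns form a matrix of rank $\rho$. Therefore
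\begin{equation}\label{e-lower}
\rk(A)\ge\rho.
\end{equation}

\smallskip\noindent\emph{The upper bound for $K=\Q$.}
We may assume that $A$ has integer coefficients, and use the notation of Sections \ref{s-leading} and \ref{s-bound}. By Proposition \ref{p-constant} we have $\rho=r$. Put $P_+=\{g\in G\colon g(y)>y\}$ and $P=P_+\cup\{e\}$. Let $\mathcal K$ be the closure of $W_\R+\R[P_+]^n$ in the real Hilbert space $\ell^2(G;\R)^n$.

For every matrix $Y=E+w+d$ as in Proposition \ref{p-bound}, property (D3) gives
\[1\le\det\Gram([B,Y])\le\det\Gram(B)\cdot\det\Gram(Y).\]
The projections of the columns of $E$ onto $\mathcal K^\perp$ are limits of the columns of such matrices $Y$. So they are linearly independent. Let $\eta_1,\dots,\eta_{n-r}$ be an orthonormal basis of their span.

Each $\eta_i$ lies in the closure of $W_\R+\R[P]^n$. Hence $\eta_ig\in\mathcal K$ for every $g\in P_+$, and $\eta_ig$ is orthogonal to every $\eta_j$. For $g\ne e$, one of $g$ and $g^{-1}$ belongs to $P_+$. It follows that the vectors $\eta_ig$, for $1\le i\le n-r$ and $g\in G$, form an orthonormal family. They are orthogonal to $W$, since $W$ is invariant under right multiplication. Thus the orthogonal complement of the image of $A$ contains a copy of $\ell^2(G)^{n-r}$, and $\rk(A)\le r$.

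\smallskip\noindent\emph{The general case.}
Let $K$ have degree $N$. A basis of $K$ over $\Q$ turns $A$ into an $Nn\times Nm$ matrix $\widehat A$ over $\Q[G]$. Its space of leading coefficients at $t$ is that of $A$, seen as a rational vector space. So $\rk(\widehat A)=N\rho$ by the previous case. After multiplication by constant invertible complex matrices, $\widehat A$ becomes the direct sum of the matrices $\varphi(A)$, where $\varphi$ ranges over the $N$ embeddings of $K$ in $\C$. Hence
\[\sum_\varphi\rk(\varphi(A))=N\rho.\]
The number $\rho$ is the same for all the matrices $\varphi(A)$, so by \eqref{e-lower} every summand is at least $\rho$. Therefore all summands are equal to $\rho$, and in particular $\rk(A)=\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem{Bergman} G. M. Bergman, \emph{Some results relevant to embeddability of rings (especially group algebras) in division rings}, arXiv:1812.06123.

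\bibitem{BGKM} V. V. Bludov, A. M. W. Glass, V. M. Kopytov and N. Ya. Medvedev, \emph{Unsolved problems in ordered and orderable groups}, arXiv:0906.2621.

\bibitem{BMM} Bunina, Miasnikov and Muliarchyk, \emph{The Strong Atiyah Conjecture for torsion-free subgroups of hyperbolic groups}, arXiv:2612.29630.

\bibitem{Deroin} B. Deroin, \emph{Almost-periodic actions on the real line}, Enseign. Math. \textbf{59} (2013), 183--194.

\bibitem{Exel} R. Exel, \emph{Maximal subdiagonal algebras}, Amer. J. Math. \textbf{110} (1988), 775--782.

\bibitem{FL} D. R. Farkas and P. A. Linnell, \emph{Congruence subgroups and the Atiyah conjecture}, in Groups, rings and algebras, Contemp. Math. \textbf{420} (2006), 89--102.

\bibitem{FK} B. Fuglede and R. V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. \textbf{55} (1952), 520--530.

\bibitem{GS} J. Gr\"ater and R. P. Sperner, \emph{On embedding left-ordered groups into division rings}, Forum Math. \textbf{27} (2015), 485--518.

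\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020), 1741--1793.

\bibitem{KT} K. Kim and M. Triestino, \emph{Ping-pong dynamics of hyperbolic-like actions with non-simple points}, arXiv:2506.01690.

\bibitem{Lab} L. E. Labuschagne, \emph{A noncommutative Szeg\H{o} theorem for subdiagonal subalgebras of von Neumann algebras}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3643--3646.

\bibitem{LT} H. Li and A. Thom, \emph{Entropy, determinants, and $L^2$-torsion}, J. Amer. Math. Soc. \textbf{27} (2014), 239--292.

\bibitem{Lin92} P. A. Linnell, \emph{Zero divisors and $L^2(G)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 49--53.

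\bibitem{Lin93} P. A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Schreve} K. Schreve, \emph{The strong Atiyah conjecture for virtually cocompact special groups}, Math. Ann. \textbf{359} (2014), 629--636.

\bibitem{graphs} \emph{The strong Atiyah conjecture for graphs of groups with arbitrary edge groups}, preprint, arXiv:2612.50377.

\end{thebibliography}

\end{document}
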